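\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,esint}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\newcommand{\R}{\mathbf{R}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\title[The sharp rate of tangential touch]{The sharp rate of tangential touch between free and fixed boundaries in a problem from superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\Delta u=\chi_{\{|\nabla u|\neq0\}}$ in a half ball, with $u=0$ on $\{x_1=0\}$. If the origin is a contact point, we show that the free boundary lies in the region
\[
x_1\le(\pi+o(1))\,\frac{|x|}{\log(1/|x|)},
\]
uniformly for uniformly bounded solutions. The constant $\pi$ is optimal in every dimension. At each contact point either this rate is attained or the touch is at least quadratic. We also obtain the optimal $C^{1,\log}$ regularity of the free boundary near contact points in the classical and the no-sign obstacle problems.
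\end{abstract}
\maketitle

\section{Introduction}

This paper determines how fast the free boundary approaches the fixed one in the problem
\begin{equation}\label{pr}
\left\{
\begin{array}{ll}
\Delta u=\chi_{\{|\nabla u|\neq0\}} & \text{in } B_1^+\subset\R^n,\ n\ge2,\\
u=0 & \text{on } \Pi\cap B_1,
\end{array}\right.
\end{equation}
where $\Pi=\{x_1=0\}$ and the equation is understood in the distributional sense. By linear theory, solutions belong to $W^{2,p}$ and $C^{1,\gamma}$ locally up to $\Pi$, for all $p<\infty$ and $\gamma<1$.

\medskip
\noindent\textbf{Notations.} We write $x=(x_1,x')$ and
\[
\begin{array}{ll}
B(z,r),\ B^+(z,r) & \{|x-z|<r\},\quad B(z,r)\cap\{x_1>0\},\\
B_r,\ B_r^+,\ B_r' & B(0,r),\quad B^+(0,r),\quad \{x'\in\R^{n-1}:|x'|<r\},\\
Q_r & (0,r)\times B_r',\\
\nabla',\ \Delta' & \text{the gradient and the Laplacian in } x',\\
t_+,\ L(r) & \max(t,0),\quad \log(1/r),\\
\Omega,\ \Lambda & \{x_1>0,\ \nabla u\ne0\},\quad \{x_1>0,\ \nabla u=0\},\\
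\Lambda_0 & \Lambda\cap\{u\ge0\},\\
\Gamma & \partial\Omega\cap\{\nabla u=0\},\ \text{the free boundary}.
\end{array}
\]
The points of $\Gamma\cap\Pi$ are called contact points.

\begin{definition}
The class $P_1^+(0,M)$ consists of the solutions of \eqref{pr} with $|u|\le M$ and $0\in\Gamma$.
\end{definition}

The equation comes from a mean-field model of superconducting vortices \cite{Ch}. Its interior theory is developed in \cite{CS,CSS,CFLW}. Matevosyan \cite{M} proved that for $u\in P_1^+(0,M)$ the free boundary lies in $\{x_1\le\sigma(|x|)|x|\}$ near the origin, for some modulus of continuity $\sigma$. Indrei \cite{I2} extended this to fully nonlinear operators in the plane.

Problem \eqref{pr} contains the no-sign obstacle problem $\Delta u=1-\chi_{\{u=|\nabla u|=0\}}$, because $D^2u=0$ a.e.\ on $\Lambda$. In particular it contains the classical obstacle problem, where $u\ge0$. For these problems Uraltseva \cite{U} and Shahgholian and Uraltseva \cite{SU} showed that the free boundary is $C^1$ near contact points, and in general not $C^{1,\mathrm{Dini}}$. See also \cite[Chapter 8]{PSU}, and \cite{IM,I1} for fully nonlinear operators. The moduli in these results come from compactness arguments, and we know of no earlier explicit rate.

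We first find the modulus $\sigma$. Then we show that the part of $\Lambda$ attached to $\Pi$ is the region under a $C^{1,\log}$ graph. Finally we classify the contact points, and this shows that the first two results are sharp.

\medskip
\noindent\textbf{Theorem A.} \textsl{There are $r_0>0$ and $C$, depending only on $n$ and $M$, such that for every $u\in P_1^+(0,M)$
\[
\Lambda\cap B_{r_0}\subset\{x_1\le\sigma(|x|)|x|\},\qquad
\sigma(r)=\frac{\pi}{L(r)}+\frac{C}{L(r)^{3/2}}.
\]
In particular, the same inclusion holds for $\partial\Omega\cap B_{r_0}$.}

\medskip
\noindent\textbf{Theorem B.} \textsl{There are $r_0\in(0,1/2)$ and $C$, depending only on $n$ and $M$, such that for every $u\in P_1^+(0,M)$
\[
\Lambda_0\cap Q_{r_0}=\{x\in Q_{r_0}:x_1\le g(x')\},
\]
and $u=0$ on this set. Here $g\in C^1(B'_{r_0})$ is non-negative and
\[
|\nabla g(x')-\nabla g(y')|\le\frac{C}{L(|x'-y'|)}.
\]}

For the classical and the no-sign obstacle problems, $\Lambda_0\cap Q_{r_0}$ is the whole coincidence set in $Q_{r_0}$.

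\medskip
\noindent\textbf{Theorem C.} \textsl{For $u\in P_1^+(0,M)$ exactly one of the following holds.}
\begin{itemize}
\item[a)] \textsl{There is $K$ such that $x_1\le K|x|^2$ for all $x\in\Lambda$ near the origin.}
\item[b)] \textsl{There is a unit vector $e\in\R^{n-1}$ such that
\[
g(x')=\frac{\pi\,(x'\cdot e)_+}{L(|x'|)}+O\Big(\frac{|x'|}{L(|x'|)^{3/2}}\Big)\quad\text{as }x'\to0.
\]
Moreover, near the origin $\Lambda=\Lambda_0$, and $\partial\{g>0\}$ is a $C^1$ hypersurface of $\R^{n-1}$ (a point if $n=2$).}
\end{itemize}
\textsl{Case} b) \textsl{occurs in every dimension, already for non-negative solutions.}

\medskip
Thus $\pi$ cannot be lowered in Theorem A, and $1/L$ cannot be replaced by $o(1/L)$ in Theorem B. We do not claim that the remainder $L^{-3/2}$ is optimal.

The idea of the proof is the following. At scale $r$ the solution is close to $x_1^2/2+x_1\,a(r)\cdot x'$. If $\Lambda$ fills the thin wedge $\{0<x_1<-a\cdot x'\}$, its potential forces $ra'=|a|a/\pi$, and so $|a|\approx\pi/L$. The difficulty is that $u$ need not vanish on $\Lambda$, so the wedge may be detached from $\Pi$ or be missing altogether. We show that a single point of $\Lambda$ forces the wedge to be present at all larger scales at which $a$ is not negligible, up to a summable error.

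Following the quadratic part of a solution from scale to scale is an idea of Andersson, Shahgholian and Weiss \cite{ASW}. It is used at interior points of the present problem in \cite{CFLW}. The quantity $\sup|\nabla'u|/x_1$ is also central in \cite{IM,I1}.

\section{Some Tools}

A solution in $B_r^+$ is a function satisfying \eqref{pr} with $B_r$ in place of $B_1$. Translations along $\Pi$ and the scalings $u(rx)/r^2$ take solutions to solutions.

\medskip
\noindent\textbf{Two Extra Dimensions}

Put
\[
E(r)=\sup_{B_r^+}\frac{|\nabla'u|}{x_1}.
\]
The function $|\nabla'u|$ is subharmonic, since $\nabla'u$ is harmonic wherever it is not zero. It also vanishes on $\Pi$. Comparison with a harmonic function shows that $E(r)<\infty$ for $r<1$, and that $E(1/2)\le C(n,M)$ if $|u|\le M$.

Let $N=n+2$ and $X=(\xi,x')\in\R^3\times\R^{n-1}$. We denote balls in $\R^N$ by $\BB(X,r)$ and $\BB_r$. Define
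\[
q(X)=\frac{u(|\xi|,x')}{|\xi|}-\frac{|\xi|}2=\int_0^1\partial_1u(s|\xi|,x')\,ds-\frac{|\xi|}2 .
\]
Then $q$ is continuous, $q(0,x')=\partial_1u(0,x')$, and $\nabla'q=\nabla'u/x_1$ with $x_1=|\xi|$. Off the axis $\{\xi=0\}$ we have
\begin{equation}\label{lift}
-\Delta q=\mu:=\frac{\chi_\Lambda(|\xi|,x')}{|\xi|},\qquad |\nabla'q|\ \text{is subharmonic}.
\end{equation}
The axis has codimension three, and $q$ and $\nabla'q$ are locally bounded. Hence \eqref{lift} holds across the axis as well. Set
\[
a(r)=\fint_{\BB_r}\nabla'q,\qquad D(r)=\fint_{\BB_r}|\nabla'q-a(r)|.
\]
The sub-mean value inequality gives
\begin{equation}\label{ED}
E(r/2)\le 2^N\big(|a(r)|+D(r)\big).
\end{equation}
For smooth $v$ one has $r\frac{d}{dr}\fint_{\BB_r}v=\frac12\fint_{\BB_r}(r^2-|X|^2)\Delta v$. We apply this to mollifications of $\nabla'q$ and integrate by parts. It follows that $a\in C^1$ and
\begin{equation}\label{ode}
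ra'(r)=-\fint_{\BB_r}x'\mu=-\frac{4\pi}{|\BB_r|}\int_{\Lambda\cap B_r}x_1x'\,dx .
\end{equation}

\medskip
\noindent\textbf{Non-Degeneracy}

The next lemma is known \cite{CS,M}. We include its short proof.

\begin{lemma}\label{nd}
Let $u$ be a solution in $B_1^+$ and $\overline{B(y,s)}\subset B_1$. Then
\[
\sup_{B^+(y,s)}u\ge u(y)+\frac{s^2}{4n}
\]
if $y\in\Omega$ and $s\le y_1$, and also if $y\in\Omega\cup\Gamma$ and $u(y)\ge0$.
\end{lemma}

\begin{proof}
Let $y\in\Omega$ and $v=u-u(y)-|x-y|^2/(4n)$. At an interior maximum point $x$ of $v$ we would have $\nabla u(x)=(x-y)/(2n)$. Then $x\in\Omega$, whether or not $x=y$, and $\Delta v=1/2$ near $x$. This is impossible. If $u(y)\ge0$, then $v<0$ on $\Pi$. So in both cases the maximum, which is non-negative, is attained on $\partial B(y,s)$.

Now let $y\in\Gamma$ and $u(y)\ge0$. If $u\le u(y)$ near $y$, then $u$ is constant near $y$, by the strong maximum principle or Hopf's lemma. This contradicts $y\in\partial\Omega$. So $u>u(y)$ at points arbitrarily close to $y$, and by the mean value theorem such points can be found in $\Omega$. We apply the first part to them and pass to the limit.
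\end{proof}

\noindent\textbf{One-Dimensional Profiles}

For $\alpha,\beta\in\R$ let $f_{\alpha,\beta}(t)=(t-\beta)_+-(\alpha-t)_+$.

\begin{lemma}\label{oned}
Let $u$ be a solution in $B_{4H}^+$ with $E(4H)\le\epsilon$, where $\epsilon>0$. There are numbers $\alpha,\beta$, with $\alpha=\beta$ or $0\le\alpha<\beta\le H$, such that for $\delta=C(n)(\sqrt\epsilon+\epsilon)H$
\[
|\nabla u(x)-f_{\alpha,\beta}(x_1)e_1|\le\delta\quad\text{in }\overline{Q_H}.
\]
Every $x$ with $\alpha+\delta\le x_1\le\beta-\delta$ and $|x'|\le H/2$ is an interior point of $\Lambda$.
\end{lemma}

Note that this $f_{\alpha,\beta}$ is nondecreasing and $1$-Lipschitz, with $f_{\alpha,\beta}(0)=-\alpha$.

\begin{proof}
Assume $H=1$ and extend $u$ oddly in $x_1$. For $x',y'\in B_1'$, the function $d(t,\zeta)=u(t,x'+\zeta)-u(t,y'+\zeta)$ satisfies $|d|\le4\epsilon$ and $|\Delta d|\le1$ in $\{|t|<2,\ |\zeta|<1\}$. The gradient estimate in balls of radius $\min(1,\sqrt\epsilon)$ gives
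\[
|\partial_1u(t,x')-\partial_1u(t,y')|\le C(\sqrt\epsilon+\epsilon),\qquad0\le t\le1.
\]
Fix $0\le\phi\in C_0^\infty(B_1')$ with $\int\phi=1$, and put
\[
F(t)=\int\partial_1u(0,x')\phi(x')\,dx'+\int_0^t\!\!\int\chi_\Omega(s,x')\phi(x')\,dx'\,ds .
\]
We have $\partial_{11}u=\chi_\Omega-\Delta'u$ and $|\int\phi\,\Delta'u\,dx'|\le C\epsilon$. Hence
\[
|\nabla u-F(x_1)e_1|\le\delta_0:=C(\sqrt\epsilon+\epsilon)\quad\text{in }Q_1.
\]
The function $F$ is nondecreasing. If $|F(t)|>\delta_0$, then $\{t\}\times B_1'\subset\Omega$, so $F'=1$ on $\{|F|>\delta_0\}$. Let $[\alpha,\beta]=\{t\in[0,1]:|F(t)|\le\delta_0\}$; if this set is empty, let $\alpha=\beta=-F(0)$. Then $|F-f_{\alpha,\beta}|\le\delta_0$.

Take $\delta=20n\delta_0$. For $x$ as in the last assertion, $|\nabla u|\le2\delta_0$ in $B(x,\delta)$. Lemma \ref{nd} with $s=\delta/2$ shows that $B(x,\delta/2)$ contains no point of $\Omega$.
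\end{proof}

\noindent\textbf{Absence of Critical Points}

The following lemma is proved by the doubling method of Ishii and Lions \cite{IL}. For a similar use of that method, to keep a gradient away from zero, see \cite[Section 6]{GJS}.

\begin{lemma}\label{empty}
Let $u$ be a solution in $B_3^+$ and $0\ne a\in\R^{n-1}$. Suppose that
\[
|q(\xi,x')-q(\xi,y')-a\cdot(x'-y')|\le\frac{|a|}{6N}\quad\text{for }(\xi,x'),(\xi,y')\in\overline{\BB_2}.
\]
Then $\Lambda\cap\overline{B_1}=\emptyset$.
\end{lemma}

\begin{proof}
Let $v=(q-a\cdot x')/|a|$. This function is superharmonic. It is harmonic near every point off the axis at which $|\nabla'v|<1$, because $\nabla'u\ne0$ there. Put $\eta=1/(6N)$, $A=5N\eta$ and $\omega(s)=s-s^2/8$, and note that $A+2\eta<1$.

Fix $Z\in\overline{\BB_1}$ off the axis, and $\tau>0$. For $X=(\xi,x')$ and $Y=(\xi,y')$ in $\overline{\BB(Z,1)}$, with the same $\xi$, consider
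\[
\Phi(X,Y)=v(X)-v(Y)-A\omega(|x'-y'|)-\eta|X-Z|^2-\eta|Y-Z|^2-\frac\tau{|\xi|}.
\]
Suppose $\Phi$ has a positive maximum at $(X_0,Y_0)$. Then these two points are distinct, lie in the open ball, and are off the axis. Differentiating in $x'$ gives $|\nabla'v(X_0)|\le A+2\eta<1$, so $v$ is harmonic near $X_0$.

Let $T$ be the reflection of $\R^N$ that exchanges $X_0$ and $Y_0$. It preserves $\xi$. Near $X_0$ the function $|X-TX|$ is affine with slope $2$, the function $-v(TX)$ is subharmonic, and $1/|\xi|$ is harmonic. Therefore
\[
\Delta\big[\Phi(X,TX)\big]\ge-4A\omega''-4N\eta=N\eta>0
\]
in the sense of distributions. This is impossible near a maximum point, so $\Phi\le0$.

Letting $\tau\to0$ and taking $Y=Z$, we get $|\nabla'v(Z)|\le A<1$. Hence $\nabla'q(Z)\ne0$.
\end{proof}

\begin{lemma}\label{start}
For every $\epsilon_0>0$ there is $r_1=r_1(n,M,\epsilon_0)>0$ such that each $u\in P_1^+(0,M)$ satisfies $E(r_1)\le\epsilon_0$ or $\Lambda\cap B_{r_1}=\emptyset$.
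\end{lemma}

\begin{proof}
Otherwise there are $u_j\in P_1^+(0,M)$ with $E_j(1/j)>\epsilon_0$ and $\Lambda_j\cap B_{1/j}\ne\emptyset$. The $E_j$ are nondecreasing and uniformly bounded on $(0,1/2]$. So there are $s_j\in[1/j,1/40]$ with $E_j(5s_j)-E_j(s_j)\to0$. Rescale so that $s_j=1$.

By Lemma \ref{oned} and $\nabla u_j(0)=0$, the gradients are bounded in $B_4^+$. Along a subsequence, $u_j\to u_\infty$ in $C^1(\overline{B_3^+})$ and $E_j(5)\to\kappa\ge\epsilon_0$. Choose $X_j\in\BB_1$ off the axis with $|\nabla'q_j(X_j)|\to\kappa$. By subharmonicity,
\[
\int_{\BB(X_j,4)}\big(E_j(5)-|\nabla'q_j|\big)\to0,
\]
and the integrand is non-negative. Thus $|\nabla'u_\infty|=\kappa x_1$ in $B_3^+$.

It follows that $\Lambda_j$ eventually leaves each compact subset of $B_3^+$, so $\Delta u_\infty=1$. Off the axis, $\nabla'q_\infty$ is then a harmonic vector field of constant length $\kappa$. Hence it is a constant $a\ne0$. Since $q_j\to q_\infty$ uniformly, Lemma \ref{empty} applies to $u_j$ for large $j$. This contradicts $\Lambda_j\cap B_1\ne\emptyset$.
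\end{proof}

\section{Proof of Theorem A}

With Theorem B in mind, we allow the given free boundary point to lie slightly above $\Pi$. Let $\epsilon_0>0$ be a sufficiently small dimensional constant. In this section we assume that $u$ is a solution in $B_1^+$ and
\begin{equation}\label{S}
E(1)\le\epsilon_0,\qquad z=(h,0)\in\Gamma,\qquad u(z)\ge0,\qquad0\le h\le\epsilon_0 .
\end{equation}
The constants in the lemmas below depend only on $n$, and not on $\epsilon_0$.

If $h>0$, Lemma \ref{oned} with $H=h$ gives $|\partial_1u(0)|\le Ch$. This is trivial if $h=0$. Together with Lemma \ref{nd} at $z$, we obtain
\begin{equation}\label{basic}
\begin{aligned}
|\partial_1u(0,x')|&\le E(r)|x'|+Ch&&\text{for }|x'|<r\le1,\\
\sup_{B_s^+}u&\ge\frac{s^2}{16n}&&\text{for }2h<s<1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{height}
If $r\le1/8$ and $y\in\Lambda\cap\overline{B_r}$, then $y_1\le C(rE(8r)+h)$.
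\end{lemma}

\begin{proof}
We may assume $H:=y_1>2h$. Let $E(8r)<\epsilon\le2\epsilon_0$, and apply Lemma \ref{oned} with center $(0,y')$. The profile is monotone and $\partial_1u(y)=0$, so by \eqref{basic}
\[
|\partial_1u(t,y')|\le C(\epsilon r+h+\sqrt\epsilon H),\qquad0\le t\le H.
\]
For $x\in B_H^+$ we also have $|u(x)-u(x_1,y')|\le2\epsilon rH$. Hence
\[
\frac{H^2}{16n}\le\sup_{B_H^+}u\le CH(\epsilon r+h+\sqrt\epsilon H).
\]
We absorb the last term and let $\epsilon\downarrow E(8r)$.
\end{proof}

In $\BB_r$ write $q=\psi_r+p_r$, where
\[
p_r(X)=c_N\int_{\BB_r}|X-Y|^{-n}\mu(Y)\,dY\ge0
\]
is the Newtonian potential and $\psi_r$ is harmonic. Since $\int_{\BB_r}\mu=4\pi\int_{\Lambda\cap B_r}x_1\,dx$, Lemma \ref{height} and \eqref{ode} give, for $r\le1/8$,
\begin{equation}\label{mass}
\fint_{\BB_r}|\nabla p_r|+r|a'(r)|\le\frac C{r^{n+1}}\int_{\BB_r}\mu\le C\Big(E(8r)+\frac hr\Big)^2 .
\end{equation}

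\begin{lemma}\label{excess}
If $r>0$ and $\sqrt h\le r\le1/500$, then
\[
\fint_{\BB_{500r}}|\nabla'q-a(r)|\le C\big(|a(r)|^2+r^{2/3}\big),\qquad E(250r)\le C\big(|a(r)|+r^{2/3}\big).
\]
\end{lemma}

\begin{proof}
Let $\sqrt h\le s\le1$ and $\theta\le1/32$. The interior estimates for the harmonic function $\nabla'\psi_{s/16}-a(s)$, with \eqref{mass} and \eqref{ED}, give
\[
D(\theta s)\le C\theta D(s)+C_\theta\big(|a(s)|^2+D(s)^2+s^2\big).
\]
Fix $\theta$ with $C\theta\le\frac12\theta^{2/3}$. Write $a_k=a(\theta^k)$, $D_k=D(\theta^k)$ and $F_k=D_k-4C_\theta|a_k|^2$. Since $|a_{k+1}-a_k|\le CD_k$, we have $|a_{k+1}|^2\ge\frac12|a_k|^2-CD_k^2$. Also $D_k\le2\epsilon_0$ and $\theta^{2/3}\le1/4$. So, as long as $\theta^k\ge\sqrt h$,
\[
F_{k+1}\le\big(\tfrac12\theta^{2/3}+CD_k\big)D_k-C_\theta|a_k|^2+C\theta^{2k}\le\theta^{2/3}F_k+C\theta^{2k}.
\]
Hence $F_k\le C\theta^{2k/3}$ for these $k$.

Choose $k$ with $\theta^{k+1}<500r\le\theta^k$. Then $|a(r)-a_k|\le CD_k$, and so
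\[
D_k\le C(|a(r)|^2+D_k^2+r^{2/3}).
\]
Absorbing $D_k^2$ gives the first estimate. The second follows from \eqref{ED}.
\end{proof}

We call a radius $r>0$ \emph{good} if $r\ge\sqrt h$ and $|a(r)|\ge r^{1/3}$. A good radius is at most $\epsilon_0^3$. By \eqref{mass} and Lemma \ref{excess} it satisfies
\begin{equation}\label{slow}
r|a'(r)|\le C|a(r)|^2 .
\end{equation}

To study a good radius $r$ we replace $u$ by $u(rx)/r^2$ and set
\begin{gather*}
a=a(r),\qquad\epsilon=|a|,\qquad\ell(x')=-a\cdot x',\qquad\alpha(x')=-\partial_1u(0,x'),\\
\Lambda(x')=\{t\in(0,10]:(t,x')\in\Lambda\}.
\end{gather*}
After this rescaling, Lemmas \ref{height} and \ref{excess} give
\begin{equation}\label{good}
\begin{gathered}
h\le\epsilon^3,\qquad E(250)\le C\epsilon,\qquad\fint_{\BB_{500}}|\nabla'q-a|\le C\epsilon^2,\\
\Lambda\cap B_{30}\subset\{x_1\le C_0\epsilon\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{profile}
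At a good radius, rescaled as above, there is $\delta=C\epsilon^{3/2}$ such that for $|x'|\le10$:
\begin{enumerate}
\item[(i)] $\min(\ell,0)-\delta\le\alpha\le\ell+\delta$;
\item[(ii)] $|\partial_1u(t,x')-f_{\alpha,\ell}(t)|\le\delta$ for $0\le t\le\sqrt\epsilon$;
\item[(iii)] $[\alpha+\delta,\ell-\delta]\subset\Lambda(x')\subset[\alpha-\delta,\ell+\delta]$, and the points $(t,x')$ with $t$ in the first interval are interior points of $\Lambda$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iv)] if $\Lambda\cap\overline{B_1}\ne\emptyset$, then $\ell-\alpha\ge\epsilon/(10N)$ at some point of $\overline{B_2'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{good} and \eqref{mass}, $|\nabla'\psi_{30}-a|\le C\epsilon^2$ in $\BB_{20}$. In $\BB_{30}$ the density $\mu$ is supported in $\{|\xi|\le C_0\epsilon\}$, and $\int\mu\,d\xi\le C\epsilon^2$ for each $x'$. So, for $|\xi|\ge\sqrt\epsilon$,
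\[
0\le p_{30}(\xi,x')\le C\epsilon^2\int_{\R^{n-1}}\frac{dy'}{(\sqrt\epsilon+|y'|)^n}\le C\epsilon^{3/2}.
\]
Therefore, for points of $\BB_{20}$ with $|\xi|\ge\sqrt\epsilon$,
\begin{equation}\label{outer}
|q(\xi,x')-q(\xi,y')-a\cdot(x'-y')|\le C\epsilon^{3/2}.
\end{equation}

Let $H=K\epsilon$. By \eqref{basic} we can choose the dimensional constant $K\ge2C_0$ so that $|\alpha|\le H/2$ for $|x'|\le10$. Lemma \ref{oned} with center $(0,x')$ gives parameters $\tilde\alpha(x')\le\beta(x')$ and an error $O(\epsilon^{3/2})$. In particular $\tilde\alpha=\alpha+O(\epsilon^{3/2})$ and $|\beta|\le H$.

For $H\le t\le\sqrt\epsilon$, the field $\nabla'u$ is harmonic and $O(\epsilon t)$ in $B((t,x'),t/2)$. Thus $|\partial_{11}u-1|=|\Delta'u|\le C\epsilon$ at $(t,x')$. It follows that
\[
\partial_1u(t,x')=f_{\tilde\alpha,\beta}(t)+O(\epsilon^{3/2}),\qquad0\le t\le\sqrt\epsilon .
\]
The function $f_{\tilde\alpha,\beta}(t)-t+\beta$ is $O(\epsilon)$ and vanishes for $t\ge H$. Averaging over $(0,\sqrt\epsilon)$, we find $q(\xi,x')=-\beta(x')+O(\epsilon^{3/2})$ when $|\xi|=\sqrt\epsilon$. By \eqref{outer},
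\[
\beta(x')=\beta(0)+\ell(x')+O(\epsilon^{3/2}).
\]

Next, $\beta(0)\ge\tilde\alpha(0)\ge-C\epsilon^{3/2}$ by \eqref{basic}. If $\beta(0)>2h$, then $\partial_1u\le C\epsilon^{3/2}$ in $B^+_{\beta(0)}\subset Q_H$, and the second line of \eqref{basic} gives $\beta(0)\le C\epsilon^{3/2}$. Hence $\beta=\ell+O(\epsilon^{3/2})$. Now (i)--(iii) follow from Lemma \ref{oned} and the last inclusion in \eqref{good}.

Suppose finally that $\ell-\alpha<\epsilon/(10N)$ in $\overline{B_2'}$. There
\[
f_{\alpha,\ell}(t)-t+\ell=(\ell-t)_+-(\alpha-t)_+\in\big[-\delta,\ \epsilon/(10N)\big].
\]
By (ii), $-2\delta\le q-a\cdot x'\le\epsilon/(10N)+\delta$ for $|\xi|\le\sqrt\epsilon$ and $|x'|\le2$. With \eqref{outer}, this verifies the hypothesis of Lemma \ref{empty}. So $\Lambda\cap\overline{B_1}=\emptyset$, which proves (iv).
\end{proof}

\begin{lemma}\label{wedge}
Let $r$ be good and $\Lambda\cap\overline{B_r}\ne\emptyset$. In the original variables, with $a=a(r)$, put
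\[
y(r)=\big(5|a|r,\,-8ra/|a|\big),\qquad c(r)=u(y(r)).
\]
Then $y(r)\in\Lambda$, $|c(r)|\le2|a|^2r^2$, and
\begin{equation}\label{law}
\Big|ra'(r)-\frac{|a|a}\pi\Big|\le C\Big(\frac{|c(r)|}{r^2}+|a|^{5/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Rescale as before and let $x_0'$ be the point given by (iv). Let $U$ be the component of the open set $\{x'\in B'_{10}:\ell-\alpha>2\delta\}$ that contains $x_0'$.

For $x'\in U$, the midpoint $((\alpha+\ell)/2,x')$ is an interior point of $\Lambda$, and it depends continuously on $x'$. So $u$ takes the same value $c$ at all these midpoints. By (i), $\alpha\ge-\delta$ on $U$. Integrating (ii) from $0$ to the midpoint gives $c=-\alpha^2/2+O(\epsilon^{5/2})$. With $\alpha_0=\sqrt{2|c|}$, we get on $U$
\[
|\alpha^2-\alpha_0^2|\le C\epsilon^{5/2},\qquad|\alpha-\alpha_0|\le\delta_1:=C\epsilon^{5/4},
\]
and we may assume $\delta_1\ge\delta$.

Evaluating at $x_0'$, we see that $\alpha_0\le2\epsilon$ and that $x_0'$ belongs to the convex set
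\[
S=\{x'\in B'_{10}:\ell>\alpha_0+4\delta_1\}.
\]
On $\partial U\cap B'_{10}$ we have $\ell=\alpha+2\delta\le\alpha_0+3\delta_1$. So $S$ does not meet $\partial U$, and hence $S\subset U$. In particular $-8a/|a|\in U$. By (iii), the point $(5\epsilon,-8a/|a|)$ lies in $\Lambda$, and $u=c$ there. This proves the first two assertions.

By (iii), for all $x'\in B'_{10}$,
\[
\int_{\Lambda(x')}t\,dt=\tfrac12(\ell_+)^2+O(|c|+\epsilon^{5/2}).
\]
Indeed, on $S$ the integral equals $(\ell^2-\alpha^2)/2+O(\epsilon\delta)$. Outside $S$ both the integral and $(\ell_+)^2$ are at most $(\alpha_0+5\delta_1)^2$.

Replacing $B_1$ by the cylinder $(0,10]\times B_1'$ in \eqref{ode} causes an error $O(\epsilon^4)$. So, up to the error in \eqref{law}, the right-hand side of \eqref{ode} is
\[
-\frac{2\pi}{|\BB_1|}\int_{B_1'}(\ell_+)^2x'\,dx'=\frac{2\pi|a|a}{|\BB_1|}\int_{B_1'}(x_2)_+^3\,dx'=\frac{|a|a}\pi .
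\]
For the last equality, note that $(x_2)_+^3$ on $\R^{n-1}$ and $1$ on $\R^{n+2}$ have the same total homogeneity. The ratio of their integrals over the unit balls therefore equals the ratio of their Gaussian integrals, which is $\frac12\pi^{(n-2)/2}/\pi^{(n+2)/2}=1/(2\pi^2)$.
\end{proof}

\begin{proposition}\label{decay}
If $\sqrt h\le\rho\le1/500$ and $\Lambda\cap\overline{B_\rho}\ne\emptyset$, then
\[
|a(\rho)|\le\frac\pi{L(\rho)}+\frac C{L(\rho)^{3/2}},\qquad E(\rho)\le\frac C{L(\rho)} .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{excess} it suffices to prove the first bound, and we may assume that $\rho$ is good. Let $[\rho,r_*]$ be the largest interval of good radii starting at $\rho$. Then $|a(r_*)|=r_*^{1/3}$.

Lemma \ref{wedge} applies on the whole interval. Since $y(r)$ is a $C^1$ curve in $\Lambda$, the function $c(r)$ is constant. Thus $|c(r)|\le2|a(\rho)|^2\rho^2$. By \eqref{slow}, $|a(r)|^2\ge|a(\rho)|^2\rho/r$, so $|c(r)|\le2|a(r)|^2r\rho$. For $b=1/|a|$, \eqref{law} gives
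\[
-rb'(r)=\frac1\pi+O\Big(\frac\rho r+|a(r)|^{1/2}\Big).
\]
Also $b(r_*)=r_*^{-1/3}\ge L(r_*)/\pi$. Integrating, we obtain
\[
b(r)\ge\frac{L(r)}\pi-C-C\int_r^{r_*}|a(s)|^{1/2}\frac{ds}s,\qquad\rho\le r\le r_* .
\]
Since $|a|\le\epsilon_0$, this first gives $b\ge L/(2\pi)-C$. As $b\ge1$, it follows that $|a|\le C/L$. Inserting this bound in the integral, we get $b(\rho)\ge L(\rho)/\pi-CL(\rho)^{1/2}$, and the claim follows.
\end{proof}

Now let $u\in P_1^+(0,M)$, and take $r_1$ from Lemma \ref{start}. If $\Lambda\cap B_{r_1}=\emptyset$, then Theorem A, Theorem B with $g=0$, and case a) of Theorem C all hold. Otherwise we rescale by the factor $r_1/2$, and may assume that
\begin{equation}\label{norm}
u\text{ is a solution in }B_2^+,\qquad E(2)\le\epsilon_0,\qquad0\in\Gamma .
\end{equation}
The rescaling changes $L$ by an additive constant depending only on $n$ and $M$, which does not affect the statements. In particular \eqref{S} holds with $h=0$.

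Let $x\in\Lambda$ with $\rho=|x|\le1/500$. If $\rho$ is not good, Lemmas \ref{height} and \ref{excess} give $x_1\le C\rho^{4/3}$. If $\rho$ is good, Lemma \ref{profile}(iii) gives
\[
x_1\le\rho\big(|a(\rho)|+C|a(\rho)|^{3/2}\big).
\]
Proposition \ref{decay} completes the proof of Theorem A. \qed

\section{Proof of Theorem B}

We use the following interior theorem of Caffarelli (see \cite{C} and \cite[Chapter 6]{PSU}). Let $v\ge0$ solve $\Delta v=\chi_{\{v>0\}}$ in $B_1$, with $0\in\partial\{v>0\}$. Suppose that $v$ is nondecreasing in all directions $(1,\tau)$ with $|\tau|\le1$. Then, in a ball of dimensional radius about the origin, $\partial\{v>0\}$ is a graph over $x'$ with $C^{1,\gamma}$ norm at most $C(n)$, where $\gamma=\gamma(n)>0$.

Assume \eqref{norm}, and let $\rho\le\epsilon_0$ be a small dimensional constant. By Lemma \ref{height}, $\Lambda\cap Q_\rho\subset\{x_1\le\rho/2\}$. For $x'\in B_\rho'$ let $g(x')$ be the largest $t<\rho$ with $(t,x')\in\Lambda_0$, and let $g(x')=0$ if there is no such $t$. This function is upper semicontinuous.

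\begin{lemma}\label{graph}
If $h=g(y')>0$, then
\[
\{t<\rho:(t,y')\in\Lambda\}=(0,h],
\]
and $u(t,y')=0$ for $t\le h$. Near $y'$ the function $g$ is positive and $C^1$, and
\[
|\nabla g(y')|\le\frac C{L(h)},\qquad|\nabla g(x')-\nabla g(y')|\le C\Big(\frac{|x'-y'|}h\Big)^\gamma\quad\text{if }|x'-y'|\le\frac hC .
\]
\end{lemma}

\begin{proof}
Translate $y'$ to $0$ and let $z=(h,0)$. By the maximality of $h$, the point $z$ is not interior to $\Lambda$. So $z\in\Gamma$, and \eqref{S} holds. Proposition \ref{decay} gives
\[
E(\sqrt h)\le\epsilon:=C/L(h),
\]
and $\epsilon$ is small if $\rho$ is. By Lemma \ref{height} with $r=t$, every $(t,0)\in\Lambda$ with $t<\rho$ satisfies $t<Kh$, for a dimensional constant $K\ge2$. We may assume $4Kh\le\sqrt h$.

\smallskip
\noindent\textsl{Step 1: the profile.} Apply Lemma \ref{oned} with $H=Kh$, so that $\delta\le C\sqrt\epsilon\,h$. From $\nabla u(z)=0$ we get $\beta\ge h-\delta$. Hence
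\[
0\le u(z)\le2\delta h-\int_0^h(\alpha-t)_+\,dt,
\]
and $\alpha\le C\epsilon^{1/4}h$. In particular $\alpha<\beta$, so $\alpha\ge0$. Since $z$ is not interior to $\Lambda$, we also have $\beta<h+\delta$. Thus
\begin{equation}\label{half}
|\nabla u-(x_1-h)_+e_1|\le C\epsilon^{1/4}h\quad\text{in }Q_{Kh},
\end{equation}
and $u$ equals a constant $c$ on $R=\{h/8\le x_1\le7h/8,\ |x'|\le h\}\subset\Lambda$.

\smallskip
\noindent\textsl{Step 2: the top of $\Lambda$.} We use the standard directional monotonicity argument (see \cite[Lemma 4.13]{PSU}). Let $\nu=(1,\tau)$ with $|\tau|\le1/(16n^2\epsilon)$, and put
\[
W=h\,\nu\cdot\nabla u-|\nabla u|^2.
\]
By \eqref{half} and $|\nabla'u|\le\epsilon x_1$, we have $W\ge-h^2/(4n^2)$ in $B(z,h)$. Also $W=0$ on $\Lambda$, and $\Delta W=-2|D^2u|^2\le-2/n$ in $\Omega$. For $y\in\Omega\cap B(z,h/2)$, the function $W+|x-y|^2/n^2$ is therefore superharmonic in $\Omega\cap B(y,h/2)$ and non-negative on its boundary. So $W(y)\ge0$.

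Thus $u$ is nondecreasing in all these directions in the cylinder
\[
Z=\{|x_1-h|<h/4,\ |x'|<h/4\}.
\]
The bottom of $Z$ lies in $R$, so $u\ge c$ in $Z$.

We claim that $u(y)=c$ for every $y\in\Lambda\cap Z$. The function $u(y)-u$ is non-negative and superharmonic in the part of $Z$ that lies in the downward cone of monotonicity with vertex $y$. For small $\epsilon$, a slightly narrower cone carries a positive harmonic function that vanishes on its boundary and is homogeneous of some degree $\lambda<3/2$. If $u(y)-u$ were not identically zero, comparison would give $u(y)-u(y-te_1)\ge c_0t^\lambda$ for small $t$, with $c_0>0$. This is impossible, since $u\in C^{1,1/2}$ and $\nabla u(y)=0$. The cone meets $R$, so the claim follows.

Hence $u-c$ solves the classical obstacle problem in $Z$, and $c=u(z)\ge0$. By monotonicity and \eqref{half}, $\Lambda\cap Z=\{x\in Z:x_1\le\tilde g(x')\}$, where $\tilde g(0)=h$ and $\tilde g$ has Lipschitz constant at most $16n^2\epsilon$. By the theorem quoted above, $\tilde g$ satisfies the stated H\"older estimate.

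\smallskip
\noindent\textsl{Step 3: the bottom of $\Lambda$.} By \eqref{half}, $|u|\le C\epsilon^{1/4}h^2$ in $B^+_{h/2}$. Lemma \ref{nd} then shows that $u<0$ in $\Omega\cap B^+_{h/4}$. So $u_+$ is constant in $B^+_{h/4}$, and hence zero. This half ball meets $R$, where $u=c\ge0$. By the strong maximum principle, $c=0$ and $u\equiv0$ in $B^+_{h/4}$. Together with Step 2 and \eqref{half}, this proves the first assertion of the lemma.

Finally, for $|x'|<h/4$ we have $(\tilde g(x'),x')\in\Lambda_0$, so $g(x')>0$. By the first assertion, applied at $x'$, the part of $\Lambda$ over $x'$ is the interval $(0,g(x')]$. Hence $g(x')=\tilde g(x')$.
\end{proof}

The lemma gives the description of $\Lambda_0$ in Theorem B. At its zeros $g$ is continuous, being non-negative and upper semicontinuous. Since $|\nabla g|\le C/L(g)$ on the open set $\{g>0\}$, it follows that $g\in C^1$, with $\nabla g=0$ on $\{g=0\}$.

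Let $d=|x'-y'|$. If $g(x')$ or $g(y')$ is at least $\sqrt d$, the lemma gives $|\nabla g(x')-\nabla g(y')|\le Cd^{\gamma/2}$. Otherwise both gradients are bounded by $C/L(d)$. This proves Theorem B. \qed

\section{Proof of Theorem C}

The two alternatives clearly exclude each other. We assume \eqref{norm}, and also $0\in\overline\Lambda$, since otherwise a) holds. We use the results of Section 3 with $h=0$.

\medskip
\noindent\textbf{Case a)} Suppose that no radius is good, so that $|a(r)|<r^{1/3}$ for all $r$. Lemma \ref{excess} gives $E(r)\le Cr^{1/3}$. Integrating \eqref{mass} from $0$, we get $|a(r)|\le Cr^{2/3}$, and then $E(r)\le Cr^{2/3}$ by Lemma \ref{excess}. One more use of \eqref{mass} yields
\[
|a(r)|+\fint_{\BB_r}|\nabla p_r|\le Cr^{4/3},\qquad\int_{\BB_r}\mu\le Cr^{n+7/3}.
\]
The difference $\psi_{2r}-\psi_{1/8}$ is the potential of the part of $\mu$ in $\BB_{1/8}\setminus\BB_{2r}$. So, for small $r$,
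\[
|D^2\psi_{2r}|\le C+C\int_{\BB_{1/8}}|Y|^{-n-2}\mu(Y)\,dY\le C\quad\text{in }\BB_r.
\]
Hence $D(r)\le Cr$, and $E(r)\le Cr$ by \eqref{ED}. Lemma \ref{height} gives a).

\medskip
\noindent\textbf{Case b)} Suppose that some radius $r_2$ is good. By \eqref{slow}, the function $|a(r)|r^{-1/3}$ has negative derivative at every good radius. So $|a(r)|>r^{1/3}$ for all $r<r_2$. Lemma \ref{wedge} applies to all these radii. As before $c(r)$ is constant, and it tends to zero as $r\to0$. Thus $c(r)=0$. By \eqref{law} and Proposition \ref{decay},
\[
-r\frac d{dr}\frac1{|a|}=\frac1\pi+O(L^{-1/2}),\qquad\Big|r\frac d{dr}\frac a{|a|}\Big|\le CL^{-3/2}.
\]
Integrating, we find a unit vector $e$ such that
\begin{equation}\label{asy}
a(r)=-\frac{\pi e}{L(r)}+O\big(L(r)^{-3/2}\big),
\end{equation}
with a constant that depends only on $n$ and $r_2$.

Now return to the proof of Lemma \ref{wedge}, at a small radius $r$ rescaled to $1$. Since $c=0$, the midpoints over $U$ lie in $\Lambda_0$. By Lemma \ref{graph}, $g>0$ and $\alpha=0$ on $U$. Hence $U$ is open and closed in the convex set $\{x'\in B'_{10}:\ell>2\delta\}$, and so equals it. Lemma \ref{profile}(iii) now shows that $|g-\ell_+|\le3\delta$ in $B'_{10}$, and that $\Lambda(x')$ is empty where $\ell<-\delta$.

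Taking $r=|x'|$ and using \eqref{asy}, we obtain the expansion in b). We also obtain, for small $x'$,
\begin{equation}\label{cones}
\begin{array}{ll}
g(x')>0&\text{if }x'\cdot e>C|x'|L(|x'|)^{-1/2},\\[2pt]
(t,x')\notin\Lambda\text{ for all }t<\rho&\text{if }x'\cdot e<-C|x'|L(|x'|)^{-1/2}.
\end{array}
\end{equation}
In the second line, the heights $t>10|x'|$ are excluded by Lemma \ref{height}.

Let $G=\{g>0\}$. If $y'\in\partial G$, then $(0,y')\in\Gamma\cap\overline\Lambda$, being a limit of points $(g(x'),x')$ with $x'\in G$. The strict inequality $|a(r_2/2)|>(r_2/2)^{1/3}$ persists when the center is moved slightly along $\Pi$. So \eqref{asy} and \eqref{cones} hold at every $y'\in\partial G$ near $0$, with uniform constants and with some unit vector $e(y')$. This vector is a uniform limit of continuous functions of $y'$, so it is continuous. By \eqref{cones}, near the origin $\partial G$ is a Lipschitz graph in the direction $e$, and it has the normal $e(y')$ at each of its points. Hence it is $C^1$.

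It remains to show that $\Lambda=\Lambda_0$ near the origin. Over $G$ this follows from Lemma \ref{graph}. Over a point $y'\in\partial G$ there are no points of $\Lambda\cap Q_\rho$, by Lemma \ref{height} with center $(0,y')$. If $x'\notin\overline G$ is small and $y'$ is a nearest point of $\partial G$, then $x'-y'=-|x'-y'|e(y')$. By \eqref{cones} at $y'$, there are no points of $\Lambda\cap Q_\rho$ over $x'$ either.

\medskip
\noindent\textbf{An Example}

We finally show that b) occurs. It suffices to take $n=2$, since a solution can be extended as a constant in the remaining variables. Constructing free boundaries by conformal mapping is classical (see for instance \cite{Sch}), and the failure of $C^{1,\mathrm{Dini}}$ regularity is known, as recalled in the introduction.

On the half disc $\{|\zeta|<1/3,\ \operatorname{Im}\zeta>0\}$ let
\[
x_2+ix_1=F(\zeta):=-\frac1\pi\,\zeta\log\zeta .
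\]
Since $\operatorname{Re}F'>0$ and the half disc is convex, $F$ is injective on its closure. For small $s>0$,
\[
F(s)=\frac{sL(s)}\pi,\qquad F(-s)=-\frac{sL(s)}\pi+is,\qquad F(is)=\frac s2+i\,\frac{sL(s)}\pi .
\]
So near the origin the image of $F$ is $\{x_1>g(x_2)\}$, where $g=0$ for $x_2\ge0$ and $g(-sL(s)/\pi)=s$.

Consider the vector field that equals $(x_1+\operatorname{Re}\zeta,\ \operatorname{Im}\zeta)$ in this image, where $\zeta=F^{-1}(x_2+ix_1)$, and equals zero in $\{0\le x_1\le g(x_2),\ x_2<0\}$. It is continuous, because $\zeta=-x_1$ on the curve separating these two sets. By the Cauchy--Riemann equations it is curl free, with divergence $1$ in the image. Hence it is the gradient of a $C^1$ function $u$ with $u(0)=0$ and $\Delta u=\chi_{\{x_1>g(x_2)\}}$.

We have $\partial_2u=0$ on $\Pi$, and $\partial_2u>0$ above the graph. So near the origin $u=0$ on $\Pi$, $u\ge0$, and $\Omega=\{x_1>g(x_2)\}$. After a rescaling, $u\in P_1^+(0,M)$ for some $M$. Since $g(x_2)\sim\pi|x_2|/L(|x_2|)$ as $x_2\uparrow0$, this solution is in case b). \qed

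\end{document}
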